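# A short proof of the master equation for first-order N=1, D=4 supergravity, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo and Fila-Robattino proposed a Batalin–Vilkovisky (BV) action for $N=1$, $D=4$ supergravity in the Palatini–Cartan formalism. We construct the BV structure for their fields, symplectic form, classical action and gauge transformations by a short argument that never computes the square of a supersymmetry transformation. The part of the action that is nonlinear in the antifields fits on one line. It contains a cubic term that is absent from their formula, and we prove that this term is necessary. We also show that an action quadratic in the antifields exists if the gauge transformations are changed by terms that vanish on shell.

## 1. Introduction

### Previous results

The first-order action and its supersymmetry are due to Deser and Zumino [DZ]. For the second-order theory, Baulieu, Bellon, Ouvry and Wallet [BBOW] found a BV action of rank two, meaning quadratic in the antifields. I know of two treatments of the first-order theory.

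* **Cattaneo and Fila-Robattino** [CF1] give an explicit rank-two action, restated in [CF2]. Their main theorem asserts that it defines a BV structure. The proof computes the gauge algebra and then checks $Q^2e=0$ by a cancellation among 47 groups of terms. The checks on the other fields are omitted.
* **Grigoriev and Mamekin** [GM], extending [GK], evaluate the classical action on superfields. This gives a concise presymplectic system. To get a BV theory they prove that the kernel of the presymplectic form is regular, which takes a lengthy coordinate argument, and pass to a local quotient. As far as I know, the action on this quotient has not been written in terms of the usual antifields.

### What is new

The main theorem of [CF1] is false as printed. Section 5 proves this and locates the error. I prove the theorem with a corrected action. The space of fields, the symplectic form, the classical action and the whole term linear in the antifields are exactly those of [CF1].

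1. **Theorem 1** gives the BV action in closed form, globally on spacetime.
2. **Theorem 2** shows that it is the only solution whose nonlinear part contains no derivatives, and that it has rank three. So no adjustment of coefficients can repair the formula of [CF1].
3. **Theorem 3** recovers rank two by changing the gauge transformations off shell.

The proof of Theorem 1 starts from the superfields of [GM]. The new ingredient is a single Leibniz identity, (11) below, which produces both the antifields and the explicit action. A right inverse of the resulting projection then transfers the master equation. This removes both the gauge-algebra computations of [CF1] and the regularity proof and quotient of [GM]. No result of either paper is assumed.

## 2. Setting and statements

### Conventions

We follow the conventions of [CF1]. Let $M$ be a four-manifold with a principal $\mathrm{Spin}(3,1)$-bundle. Let $\mathcal V$ be the associated Minkowski bundle, with local orthonormal frame $v_a$, and put $\Omega^{p,q}=\Omega^p(M,\wedge^q\mathcal V)$.

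We write $X_p$ for the $p$-form part of $X$. We write $\int X$ for the integral of $X_4$, with $\wedge^4\mathcal V$ trivialised. As in [CF1], boundary terms are discarded: local functionals are densities modulo exact forms.

All signs follow the total parity, which is the sum of form degree, $\wedge\mathcal V$-degree, ghost number and fermion number. The differential $d$ on $M$ and the differential $\delta$ on field space are odd and anticommute.

For a vector field $X$ on $M$, put $\iota_X=X^\mu\,\partial/\partial(dx^\mu)$. We often move a contraction from one factor to another, using $\iota_X(\alpha\beta)=0$ when $\alpha\beta$ has form degree five. For an odd vector field $Q$ on field space, $i_Q$ is the even derivation with $i_Qz=0$ and $i_Q\delta z=Qz$ for each coordinate $z$.

The gamma matrices satisfy $\{\gamma_a,\gamma_b\}=-2\eta_{ab}$, and $\bar\psi=\psi^tC$. The matrices $C\gamma^a$ are symmetric and the matrices $C\gamma^{abc}$ are antisymmetric. An element $\alpha=\frac12\alpha^{ab}v_av_b$ of the Lorentz algebra acts on spinors by $[\alpha,\psi]=-\frac14\alpha^{ab}\gamma_{ab}\psi$. Put
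$$\gamma=\gamma^av_a,\qquad \Gamma=\tfrac1{3!}\gamma\gamma\gamma,\qquad \underline\gamma=e^a\gamma_a .$$
Both $\gamma$ and $\Gamma$ are odd and Lorentz invariant.

### The data of [CF1]

The fields are a nondegenerate coframe $e\in\Omega^{1,1}$, a connection $\omega$ and a Majorana-spinor one-form $\psi$. The ghosts are $c\in\Omega^{0,2}$, a vector field $\xi$ and a Majorana spinor $\chi$. Thus $e,\psi,\chi,\iota_\xi$ are even, and $\omega,c$ are odd.

The shifted cotangent bundle $\mathcal F$ of this space has the following antifields:

* $e^\dagger\in\Omega^{3,3}$, $\omega^\dagger\in\Omega^{3,2}$ and a spinor-valued $(3,4)$-form $\psi^\dagger$, of ghost number $-1$;
* $c^\dagger\in\Omega^{4,2}$, $\xi^\dagger_\mu\in\Omega^{4,4}$ and a spinor-valued $(4,4)$-form $\chi^\dagger$, of ghost number $-2$.

Our $\psi^\dagger,\chi^\dagger$ are $i\psi_\dagger,i\chi_\dagger$ in [CF1]. The symplectic form is $\varpi=\delta\vartheta$, where
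$$\vartheta=\int-\delta e\,e^\dagger+\delta\omega\,\omega^\dagger-\delta\bar\psi\,\psi^\dagger+\delta c\,c^\dagger+\delta\xi^\mu\,\xi^\dagger_\mu-\delta\bar\chi\,\chi^\dagger .$$

Define the even vector field $\varphi$ and the form $\tau\in\Omega^{1,2}$ by
$$\iota_\varphi e=\bar\chi\gamma\chi,\qquad e\tau=-\bar\chi\Gamma d_\omega\psi .$$
With $L^\omega_\xi=\iota_\xi d_\omega-d_\omega\iota_\xi$, the gauge transformations are
$$\begin{aligned}
Q_0e&=L^\omega_\xi e-[c,e]+\bar\chi\gamma\psi, & Q_0\xi&=\tfrac12[\xi,\xi]+\tfrac12\varphi,\\
Q_0\omega&=\iota_\xi F_\omega-d_\omega c+\tau, & Q_0c&=\tfrac12\iota_\xi^2F_\omega-\tfrac12[c,c]+\iota_\xi\tau,\\
Q_0\psi&=L^\omega_\xi\psi-[c,\psi]-d_\omega\chi,\qquad & Q_0\chi&=L^\omega_\xi\chi-[c,\chi]-\tfrac12\iota_\varphi\psi .
\end{aligned}$$
The classical action and the term linear in the antifields are
$$S_0=\int\tfrac12e^2F_\omega+e\bar\psi\Gamma d_\omega\psi,\qquad s_1=i_{Q_0}\vartheta .$$

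### Results

Define $\hat\omega\in\Omega^{2,1}$, a spinor two-form $\lambda$ in the image of $\underline\gamma$, and $\sigma\in\Omega^{1,2}$ by
$$e\hat\omega=\omega^\dagger-\iota_\xi c^\dagger,\qquad 2e\Gamma\lambda=\psi^\dagger+\hat\omega\Gamma\psi,\qquad e\sigma=\bar\chi\Gamma\lambda. \tag{1}$$
By Lemma B below these equations have unique solutions, as does the equation for $\tau$. The solutions of (1) are linear in the antifields and contain no derivatives.

**Theorem 1.** *Let $\mathcal S=S_0+s_1+r$, where*
$$\boxed{\,r=\int\tfrac12\hat\omega\,\iota_\varphi e^\dagger+\tfrac12e\,(\iota_\varphi\bar\lambda)\Gamma\lambda+\tfrac14e^2[\sigma,\sigma]-\tfrac12\big(c^\dagger+\tfrac12\hat\omega^2\big)\iota_\varphi\sigma .\,}\tag{2}$$
*There is a local vector field $Q$ of degree one with $i_Q\varpi=\delta\mathcal S$ and $Q^2=0$. Thus $(\mathcal F,\varpi,Q,\mathcal S)$ is a BV structure, and the master equation $(\mathcal S,\mathcal S)=0$ holds.*

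Call a functional of degree zero an *algebraic correction* if its density contains no derivatives and is polynomial in the antifields, with no constant or linear term. The functional $r$ is an algebraic correction. So are the quadratic terms proposed in [CF1] and [CF2].

**Theorem 2.** *If $r'$ is an algebraic correction and $S_0+s_1+r'$ satisfies the master equation, then $r'=r$. The cubic part $-\frac14\int\hat\omega^2\iota_\varphi\sigma$ of $r$ is not zero.*

**Theorem 3.** *The master equation on $(\mathcal F,\varpi)$ has a local solution $S_0+i_{Q_0'}\vartheta+s_2'$ in which $s_2'$ is quadratic in the antifields and $Q_0'=Q_0$ on solutions of the equations of motion.*

## 3. Pointwise algebra

The symmetry properties of $C\gamma^a$ and $C\gamma^{abc}$ give, for even spinors $a,b$ and an odd spinor $\rho$,
$$\bar a\gamma b=\bar b\gamma a,\qquad \bar a\Gamma a=0,\qquad \bar\rho\,\Gamma a=\bar a\Gamma\rho. \tag{3}$$

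**Lemma A.** *For an even spinor-valued form $\Psi$ and any $\wedge^2\mathcal V$-valued form $\alpha$,*
$$\bar\Psi\Gamma[\alpha,\Psi]=\tfrac12(\bar\Psi\gamma\Psi)\,\alpha, \tag{4}$$
$$(\bar\Psi\gamma\Psi)\,\bar\Psi\Gamma=0. \tag{5}$$

*Proof.* The elements $t_a=\gamma^av_a$ (no sum) commute and square to zero, and $\Gamma=\sum_{a<b<c}t_at_bt_c$.

For (4) it suffices to take $\alpha=v_av_b$ with $a\ne b$, which acts as $-\frac12\gamma_a\gamma_b$. We have $t_at_b\gamma_a\gamma_b=-v_av_b$. So the terms of $\Gamma$ containing $t_at_b$ contribute $\frac12\gamma\,v_av_b$ to $-\frac12\Gamma\gamma_a\gamma_b$. The other terms contribute products of three distinct gamma matrices, which vanish between $\bar\Psi$ and $\Psi$.

For (5), note that $v_a\Gamma=-\gamma_a\,t_0t_1t_2t_3$. So (5) is the standard Fierz identity $(\bar\Psi\gamma^a\Psi)\bar\Psi\gamma_a=0$. That identity holds because the symmetric cube of the spinor representation is $(\frac32,0)\oplus(1,\frac12)\oplus(\frac12,1)\oplus(0,\frac32)$, which contains no spinor. ∎

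**Lemma B.**

(a) *Multiplication by $e^n$ is a bijection $\Omega^{p,q}\to\Omega^{p+n,q+n}$ when $p+q+n=4$.*

(b) *On spinor-valued forms, $e\Gamma\underline\gamma:\Omega^{1,0}\to\Omega^{3,4}$ and $e\Gamma\underline\gamma^3:\Omega^{0,0}\to\Omega^{4,4}$ are bijections.*

*Proof.* (a) The linear hard Lefschetz theorem [Hu, Prop. 1.2.30] says that for a nondegenerate $e\in\wedge^2N$ with $\dim N=2m$, the map $e^n:\wedge^{m-n}N\to\wedge^{m+n}N$ is bijective. Apply it to $N=T_x^*M\oplus\mathcal V_x$ and separate bidegrees.

(b) The formula for $v_a\Gamma$ gives $e\Gamma=t_0t_1t_2t_3\,\underline\gamma$. So we must invert $\underline\gamma^2$ on one-forms and $\underline\gamma^4$ on zero-forms.

The four summands $h_a=e^a\gamma_a$ (no sum) of $\underline\gamma$ commute and square to zero. Every spinor form is uniquely a sum of squarefree monomials in the $h_a$ applied to spinors. Now $\underline\gamma^4=24h_0h_1h_2h_3$, and $\underline\gamma^2h_a$ is twice the sum of the cubic monomials containing $h_a$. Label each cubic monomial by its missing index. Then the matrix of $\underline\gamma^2$ has $0$ on the diagonal and $2$ elsewhere, so it is invertible. ∎

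In a Majorana basis, $\gamma_a$, $\psi^\dagger$ and $\chi^\dagger$ are imaginary. By uniqueness, the spinor forms $\lambda$ and $\psi_3$ that we obtain from (b) are therefore Majorana.

## 4. Proof of Theorem 1

### Step 1. The master equation for superfields

Let $\mathcal M$ be the space of inhomogeneous forms $\Phi=(\mathbf e,\boldsymbol\omega,\boldsymbol\psi)$ with values in the same bundles as $(e,\omega,\psi)$. Their $p$-form parts have ghost number $1-p$. We require that $\mathbf e_1$ be nondegenerate and that $\boldsymbol\omega_1$ be a connection.

For an odd derivation $D$, define $R_D=(T_D,F_D,\rho_D)$ and $\mathcal L_D$ by
$$T_D=D\mathbf e+[\boldsymbol\omega,\mathbf e]-\tfrac12\bar{\boldsymbol\psi}\gamma\boldsymbol\psi,\qquad F_D=D\boldsymbol\omega+\tfrac12[\boldsymbol\omega,\boldsymbol\omega],\qquad \rho_D=D\boldsymbol\psi+[\boldsymbol\omega,\boldsymbol\psi],$$
$$\mathcal L_D=\tfrac12\mathbf e^2F_D+\mathbf e\,\bar{\boldsymbol\psi}\Gamma\rho_D .$$

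Take $D=d+\delta$, so that $D^2=0$. Since $\mathcal L_D$ is Lorentz invariant, we can compute $D\mathcal L_D$ using $\nabla=D+[\boldsymbol\omega,\cdot]$. The Bianchi identities $\nabla F_D=0$ and $\nabla\rho_D=[F_D,\boldsymbol\psi]$ give
$$D\mathcal L_D=\big(T_D+\tfrac12\bar{\boldsymbol\psi}\gamma\boldsymbol\psi\big)\big(\mathbf eF_D+\bar{\boldsymbol\psi}\Gamma\rho_D\big)+\mathbf e\,\bar\rho_D\Gamma\rho_D-\mathbf e\,\bar{\boldsymbol\psi}\Gamma[F_D,\boldsymbol\psi].$$
By (4) and (5), the terms linear in $R_D$ drop out. What remains is homogeneous quadratic in $R_D$:
$$D\mathcal L_D=P(R_D):=T_D\big(\mathbf eF_D+\bar{\boldsymbol\psi}\Gamma\rho_D\big)+\mathbf e\,\bar\rho_D\Gamma\rho_D. \tag{6}$$

Define a functional, a one-form and a degree-one vector field on $\mathcal M$ by
$$\mathbf S=\int\mathcal L_d,\qquad \Theta=\int\tfrac12\mathbf e^2\delta\boldsymbol\omega+\mathbf e\,\bar{\boldsymbol\psi}\Gamma\delta\boldsymbol\psi,\qquad \mathbf Q\Phi=-R_d .$$
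Then $\int\mathcal L_D=\mathbf S+\Theta$ and $R_D=R_d+\delta\Phi=\exp(-i_{\mathbf Q})\,\delta\Phi$. Integrating (6) gives
$$\delta\mathbf S+\delta\Theta=\exp(-i_{\mathbf Q})\int P(\delta\Phi).$$
The part of degree two in $\delta$ says that $\delta\Theta=\int P(\delta\Phi)$. The parts of degree one and zero then say
$$i_{\mathbf Q}\delta\Theta=-\delta\mathbf S,\qquad i_{\mathbf Q}^2\,\delta\Theta=0. \tag{7}$$

The relations (7) were obtained in [GM]. That $d\mathcal L$ is quadratic in the curvatures is familiar from the group-manifold approach [CDF].

### Step 2. The antifields

We absorb the diffeomorphism ghost with the algebra automorphism $U=\exp\iota_\xi$, a device of Baulieu and Bellon [BB]. It satisfies $\int UX=\int X$. Write
$$\mathbf e=UE,\qquad \boldsymbol\psi=U\Psi,\qquad \boldsymbol\omega=\omega+c+UB, \tag{8}$$
where
$$E=e+e_2+e_3+e_4,\qquad B=\sigma+b_2+b_3+b_4,$$
$$\Psi=\Psi_-+\Psi_+,\qquad \Psi_-=\chi+\psi,\qquad \Psi_+=\psi_2+\psi_3+\psi_4 .$$
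The one-form $\sigma$ is not an independent variable. It is defined by
$$e\sigma=\bar\chi\Gamma\psi_2. \tag{9}$$
We shall see in Step 3 that this agrees with (1).

The parametrisation (8) is a global change of coordinates on $\mathcal M$. Indeed, the condition $(U^{-1}\mathbf e)_0=0$ expresses the four odd components of $\mathbf e_0$ as polynomials in the four odd $\xi^\mu$. These polynomials have no constant term and have invertible linear part $\iota_\xi\mathbf e_1$. A finite iteration therefore determines $\xi$ uniquely. This fixes $E$, $\Psi$ and $\sigma$. Finally, $b_4,b_3,b_2,\omega,c$ are read off from $\boldsymbol\omega$, in that order.

Since $U^{-1}\delta U=\delta+\iota_{\delta\xi}$, we have
$$\Theta=\int\tfrac12E^2(\delta\omega-\iota_\xi\delta\omega+\delta c)+\theta(\delta)+\theta(\iota_{\delta\xi}),\qquad \theta(\partial):=\tfrac12E^2\partial B+E\bar\Psi\Gamma\partial\Psi. \tag{10}$$
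Put
$$g=\tfrac12E^2B-E\bar\Psi\Gamma\Psi_+,\qquad W=\bar\Psi\Gamma\Psi_+-EB,\qquad Y=E\Gamma(\Psi+\Psi_+).$$
For any odd derivation $\partial$ with $\partial\Gamma=0$, the Leibniz rule gives
$$\partial g+(\partial E)W=\tfrac12E^2\partial B+E\bar\Psi\Gamma\partial\Psi_+-E(\partial\bar\Psi)\Gamma\Psi_+ .$$
By (3), this is equivalent to the key identity
$$\boxed{\,\theta(\partial)=\partial g+(\partial E)\,W+(\partial\bar\Psi_-)\,Y+E(\partial\bar\Psi_+)\Gamma\Psi_+ .\,} \tag{11}$$
Condition (9) says that $W_2=0$, so $W=W_3+W_4$. For this reason very few terms of (11) have form degree four.

Define $\pi:\mathcal M\to\mathcal F$ by keeping $e,\omega,\psi,c,\xi,\chi$ and setting
$$c^\dagger=-ee_3-\tfrac12e_2^2,\qquad \omega^\dagger-\iota_\xi c^\dagger=-ee_2,\qquad \psi^\dagger=Y_3,\qquad \chi^\dagger=Y_4,\qquad e^\dagger=W_3, \tag{12}$$
together with $X^\mu\xi^\dagger_\mu=-\theta(\iota_X)_4$ for every even vector field $X$. By (11), the last definition reads
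$$-X^\mu\xi^\dagger_\mu=(\iota_Xe)W_4+(\iota_Xe_2)e^\dagger+(\iota_X\bar\psi)\chi^\dagger+e(\iota_X\bar\psi_2)\Gamma\psi_2. \tag{13}$$

The three terms of $\Theta$ in (10) now have the four-form parts
$$-\delta\omega\,\omega^\dagger-\delta c\,c^\dagger,\qquad \delta g_4+\delta e\,e^\dagger+\delta\bar\psi\,\psi^\dagger+\delta\bar\chi\,\chi^\dagger,\qquad -\delta\xi^\mu\xi^\dagger_\mu ,$$
where the middle one is (11) with $\partial=\delta$. Therefore
$$\Theta=\delta\!\int g-\pi^*\vartheta,\qquad\text{and so}\qquad \delta\Theta=-\pi^*\varpi. \tag{14}$$

### Step 3. The master equation on $\mathcal F$

We construct a map $j:\mathcal F\to\mathcal M$ with $\pi j=\mathrm{id}$. Take $\hat\omega$ and $\lambda$ from (1). By Lemma B(a) there is a unique $k\in\Omega^{2,0}$ with $e^2k=-(c^\dagger+\frac12\hat\omega^2)$. Set $e_4=\psi_4=b_4=0$ and
$$e_2=-\hat\omega,\qquad e_3=ek,\qquad \psi_2=\lambda-\tfrac12k\chi. \tag{15}$$
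Since $Y_3=\Gamma(2e\psi_2+e_2\psi+e_3\chi)$, this solves the first three equations of (12). Since $\bar\chi\Gamma\chi=0$, the definitions of $\sigma$ in (1) and (9) agree.

The remaining equations of (12) and (13) prescribe $Y_4$, $W_3$ and $W_4$. These have the form
$$Y_4=2e\Gamma\psi_3+\cdots,\qquad W_3=-eb_2+\cdots,\qquad W_4=-eb_3+\cdots,$$
where in each case the dots involve only variables determined earlier. By Lemma B there are unique solutions $\psi_3\in\operatorname{im}\underline\gamma^3$, $b_2\in e\,\Omega^{1,1}$ and $b_3\in e^2\Omega^{1,0}$. This defines $j$ globally and without derivatives.

Put $\mathcal S=j^*\mathbf S$, and define $Q$ on each coordinate $z$ of $\mathcal F$ by $Qz=j^*\mathbf Q\,\pi^*z$. Then
$$j^*\exp(i_{\mathbf Q})\,\pi^*=\exp(i_Q),$$
because both sides are algebra homomorphisms with $z\mapsto z$ and $\delta z\mapsto\delta z+Qz$. Apply this to $\varpi$ and use (14) and (7):
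$$i_Q\varpi=\delta\mathcal S,\qquad i_Q^2\varpi=0 .$$
Hence $Q\mathcal S=i_Q\delta\mathcal S=0$, which is the master equation. Up to sign, $[Q,Q]$ is the Hamiltonian vector field of $Q\mathcal S$. So $Q^2=0$.

### Step 4. The explicit action

It remains to show that $j^*\mathbf S=S_0+s_1+r$. Let $K$ be the odd vector field on $\mathcal M$ that generates diffeomorphisms and Lorentz transformations:
$$K\xi=\tfrac12[\xi,\xi],\qquad K\omega=\iota_\xi F_\omega-d_\omega c,\qquad Kc=\tfrac12\iota_\xi^2F_\omega-\tfrac12[c,c],$$
and $KX=L^\omega_\xi X-[c,X]$ for every other coordinate $X$. By (9), the last formula also holds for $X=\sigma$. In particular $K\int g=\int L_\xi g=0$, and (14) gives
$$\mathbf S=\int\mathcal L_{d+K}-i_K\Theta=\int\mathcal L_{d+K}+i_K\pi^*\vartheta. \tag{16}$$

The last term of (16) is $s_1$ with $Q_0$ replaced by $K$. The rest of $s_1$ is the integral of
$$\underbrace{(d_\omega\bar\chi)\psi^\dagger+\tau\omega^\dagger+(\iota_\xi\tau)c^\dagger}_{\ell'}\ +\ \underbrace{\tfrac12\varphi^\mu\xi^\dagger_\mu+\tfrac12(\iota_\varphi\bar\psi)\chi^\dagger-(\bar\chi\gamma\psi)e^\dagger}_{\ell''}.$$
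From now on we omit $\pi^*$ from the notation.

We have $[K,\iota_\xi]=\iota_{K\xi}$ and, by Cartan's formula, $[L^\omega_\xi,\iota_\xi]=\iota_{[\xi,\xi]}$. Hence
$$U^{-1}KU=K+\tfrac12\iota_{[\xi,\xi]},\qquad U^{-1}d_\omega U=d_\omega-L^\omega_\xi-\tfrac12\iota_{[\xi,\xi]} .$$
It follows that $(d+K+[\omega+c,\cdot\,])\,UX=U\,d_\omega X$ for $X=\Psi,B$. The definitions of $K\omega$ and $Kc$ give
$$(d+K)(\omega+c)+\tfrac12[\omega+c,\omega+c]=UF_\omega. \tag{17}$$
Therefore
$$F_{d+K}=U\big(F_\omega+d_\omega B+\tfrac12[B,B]\big),\qquad \rho_{d+K}=U\big(d_\omega\Psi+[B,\Psi]\big).$$
Drop $U$ under the integral and use (4):
$$\int\mathcal L_{d+K}=\int\tfrac12e^2F_\omega+\tfrac14e^2[\sigma,\sigma]+\theta(d_\omega)+\tfrac12(\bar\Psi\gamma\Psi)EB. \tag{18}$$

*The third term of (18).* Use (11) with $\partial=d_\omega$. The term $d_\omega g=dg$ is exact, and of the others only $(d_\omega\bar\Psi_-)Y$ has a four-form part. Since $Y_2=\Gamma(e\psi+e_2\chi)$,
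$$\int\theta(d_\omega)=\int e\bar\psi\Gamma d_\omega\psi+(d_\omega\bar\chi)\psi^\dagger-ee_2\tau=\int e\bar\psi\Gamma d_\omega\psi+\ell' .$$

*The fourth term of (18).* By (5) it equals $-\frac12(\bar\Psi\gamma\Psi)W$. By (13) with $X=\varphi$, its four-form part is
$$-\tfrac12(\iota_\varphi e)W_4-(\bar\chi\gamma\psi)e^\dagger=\ell''+\tfrac12(\iota_\varphi e_2)e^\dagger+\tfrac12e(\iota_\varphi\bar\psi_2)\Gamma\psi_2 .$$

Substituting in (16), we obtain
$$\mathbf S=S_0+s_1+\int\tfrac12(\iota_\varphi e_2)e^\dagger+\tfrac12e(\iota_\varphi\bar\psi_2)\Gamma\psi_2+\tfrac14e^2[\sigma,\sigma]. \tag{19}$$

Finally, insert (15). The first term of the integral becomes $\frac12\hat\omega\,\iota_\varphi e^\dagger$. For the second, (5) gives $(\iota_\varphi e)\,e\sigma=(\bar\chi\gamma\chi)\bar\chi\Gamma\lambda=0$, so
$$e^2\iota_\varphi\sigma=e\,\iota_\varphi(e\sigma)=\iota_\varphi(e^2\sigma). \tag{20}$$
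By (3) and (20),
$$e(\iota_\varphi\bar\psi_2)\Gamma\psi_2-e(\iota_\varphi\bar\lambda)\Gamma\lambda=-\tfrac12(\iota_\varphi k)\,e^2\sigma+\tfrac12k\,e\,\iota_\varphi(e\sigma)=e^2k\,\iota_\varphi\sigma .$$
Since $e^2k=-(c^\dagger+\frac12\hat\omega^2)$, the integral in (19) becomes (2). This proves Theorem 1. ∎

## 5. Uniqueness and the cubic term

### Proof of Theorem 2

*Uniqueness.* We use the usual filtration by antifield weight [HT, Ch. 17]. Give weight one to $A=(e^\dagger,\omega^\dagger,\psi^\dagger)$ and weight two to $Z=(c^\dagger,\chi^\dagger,\xi^\dagger)$.

Suppose $r'\ne r$, and put $\mathcal S'=S_0+s_1+r'$. Let $f\neq0$ be the part of lowest weight, say $m$, in the density of $r'-r$. The two master equations give $(\mathcal S+\mathcal S',r'-r)=0$. The part of weight $m-1$ of this equation is
$$\int\mathcal E\cdot\frac{\partial f}{\partial A}+\mathcal N\cdot\frac{\partial f}{\partial Z}=0. \tag{21}$$
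Here $\mathcal E$ consists of the Euler–Lagrange expressions of $S_0$. The entries of $\mathcal N$ are the variational derivatives, with respect to the ghosts, of the weight-one part of $s_1$. Put $T=d_\omega e-\frac12\bar\psi\gamma\psi$. Up to signs, which play no role,
$$\mathcal E=\big(eF_\omega+\bar\psi\Gamma d_\omega\psi,\ \ eT,\ \ 2e\Gamma d_\omega\psi\pm T\Gamma\psi\big),$$
$$\mathcal N=\big(d\omega^\dagger,\ \ d\psi^\dagger,\ \ e_\mu\,de^\dagger\pm\bar\psi_\mu\,d\psi^\dagger\big)+\text{terms without derivatives of antifields}.$$

Fix the values of all variables at a point. By Lemma B, we can give $\mathcal E$ any value there by choosing $de$, $d\psi$ and $d\omega$ in turn. We can then give $\mathcal N$ any value by choosing $d\omega^\dagger$, $d\psi^\dagger$ and $de^\dagger$.

We also use the following observation. Suppose a density has zero integral and all its terms have positive degree in some variables that occur undifferentiated. Then the density vanishes, because its variational derivatives in those variables are ordinary partial derivatives.

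Write $f=f^{(0)}+\dots+f^{(n)}$ by degree in $Z$, with $f^{(n)}\ne0$. The part of (21) of degree $n$ in $Z$ is $\int\mathcal E\cdot\partial f^{(n)}/\partial A=0$. The observation applies, since $f^{(n)}$ is at least quadratic in the antifields. As $\mathcal E$ is arbitrary, $f^{(n)}$ does not depend on $A$. Hence $n\ge2$.

The part of (21) of degree $n-1\geq1$ in $Z$ then gives, pointwise,
$$\mathcal E\cdot\frac{\partial f^{(n-1)}}{\partial A}+\mathcal N\cdot\frac{\partial f^{(n)}}{\partial Z}=0 .$$
Taking $\mathcal E=0$ and $\mathcal N$ arbitrary gives $f^{(n)}=0$, a contradiction.

*The cubic term.* By the same observation, it suffices to show that the density $\hat\omega^2\iota_\varphi\sigma$ is not zero at a point. Set $\psi=\xi=0$. By (20) and (1),
$$e^2\iota_\varphi\sigma=\tfrac12\iota_\varphi(\bar\chi\psi^\dagger). \tag{22}$$
The components of $\chi$ and $\psi^\dagger$ are commuting variables, so we may give them numerical values. Choose $\chi$ with $\varphi\ne0$, which is possible because $C\gamma^a$ is symmetric and nonzero. Then choose $\psi^\dagger$ so that (22) is nonzero.

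Now $\iota_\varphi\sigma$ is a nonzero element of $\wedge^2\mathcal V_x$, so there are $u_1,u_2\in\mathcal V_x$ with $u_1u_2\,\iota_\varphi\sigma\neq0$. With independent odd parameters $\epsilon_1,\epsilon_2$, take
$$\hat\omega=\epsilon_1\,dx^0dx^1\,u_1+\epsilon_2\,dx^2dx^3\,u_2,\qquad\text{so that}\qquad \hat\omega^2=-2\epsilon_1\epsilon_2\,d^4x\,u_1u_2. \tag{23}$$
Then $\hat\omega^2\iota_\varphi\sigma\ne0$. ∎

### The error in [CF1]

The failure of the printed theorem can also be seen directly, without Theorems 1 and 2. Let $q$ be the Hamiltonian vector field of the quadratic part of the action in [CF1]. For a rank-two action, the part of $Q^2e$ quadratic in the antifields is $q^2e$. So $q^2e$ must vanish.

Set $\xi=0$. The quadratic part contains $e^\dagger$ only through $\frac12\hat\omega\,\iota_\varphi e^\dagger$, as in (2). It does not contain $\omega$, $\xi^\dagger$ or $\chi^\dagger$. Hence
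$$qe=\tfrac12\iota_\varphi\hat\omega,\qquad q\omega^\dagger=q\xi=q\chi=0 .$$
Since $\iota_\varphi^2=0$, we also have $q\varphi=0$. Applying $q$ to $e\hat\omega=\omega^\dagger$ gives $e\,q\hat\omega=-\frac14\iota_\varphi(\hat\omega^2)$. Applying $\iota_\varphi$ to this gives $e\,\iota_\varphi q\hat\omega=-(\bar\chi\gamma\chi)\,q\hat\omega$. Therefore
$$\tfrac12e^2\,q^2e=-\tfrac14e^2\,\iota_\varphi q\hat\omega=-\tfrac1{16}(\bar\chi\gamma\chi)\,\iota_\varphi(\hat\omega^2). \tag{24}$$

The same expression appears in the section "Computation of $Q^2$" of [CF1]. It is discarded there on the ground that $\iota_\varphi(\bar\chi\gamma\chi\,\Xi)=0$ for all $\Xi\in\Omega^{4,2}$. That claim is false. For $\hat\omega$ as in (23), with $\bar\chi\gamma\chi,u_1,u_2$ linearly independent, (24) is not zero.

The cubic term cancels exactly this remainder, which is an independent check on its coefficient. Write $\hat\omega^2=e^2\mu$ with $\mu\in\Omega^{2,0}$. By (22), the cubic term adds $-\frac18(\iota_\varphi\mu)\chi$ to $Q\psi$. Through the term $\bar\chi\gamma\psi$ of $Qe$, this adds $+\frac1{16}(\bar\chi\gamma\chi)\iota_\varphi(\hat\omega^2)$ to $\frac12e^2Q^2e$.

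## 6. Proof of Theorem 3

We eliminate the connection as an auxiliary field, following the method of [He], and then add it back as a decoupled field.

*New coordinates.* The map $v\mapsto[v,e]$ from $\Omega^{1,2}$ to $\Omega^{2,1}$ is bijective, since a metric connection is determined by its torsion. So $T=0$ has a unique solution $\omega_*(e,\psi)$. With $v=\omega-\omega_*$,
$$S_0=S_0(e,\omega_*,\psi)+\int\tfrac14e^2[v,v].$$
The last term is nondegenerate in $v$, by Lemma B(a) and the identity $\frac12e^2[v,v']=-e[v,e]v'$. Let $w$ be the half-density obtained by multiplying the frame components of $v$ by $|\det e|^{1/2}$. Then the last term is a nondegenerate quadratic functional $I(w)$ of $w$ alone.

Fix a reference connection $\omega^\circ$ and put $\tilde c=c-\iota_\xi(\omega-\omega^\circ)$. Replace the coordinates $(\omega,c)$ by $(w,\tilde c)$, and define the new antifields so that $\vartheta$ keeps its canonical form. This transformation and its inverse are local and linear in the antifields.

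*The action on $w^\dagger=0$.* We have
$$\delta\omega\,\omega^\dagger+\delta c\,c^\dagger=\delta\omega\,e\hat\omega+\delta\tilde c\,c^\dagger+\iota_{\delta\xi}(\omega-\omega^\circ)\,c^\dagger .$$
So $w^\dagger=0$ is equivalent to $\hat\omega=0$, and on this locus $\psi^\dagger$ and $c^\dagger$ are unchanged. By (1) and (2), $r$ is there quadratic in the antifields and independent of $w$.

On the same locus, $s_1$ is affine in $w$ and contains no derivatives of $w$. This follows from $L_\xi^\omega-[c,\cdot]=L^{\omega^\circ}_\xi-[\tilde c,\cdot]$ and
$$Q_0\tilde c=L^{\omega^\circ}_\xi\tilde c-\tfrac12[\tilde c,\tilde c]-\tfrac12\iota_\xi^2F_{\omega^\circ}-\tfrac12\iota_\varphi(\omega-\omega^\circ).$$
The first three terms here are $K\tilde c$. To obtain them, insert $\omega+c=\omega^\circ+U(\omega-\omega^\circ+\tilde c)$ in (17), apply $U^{-1}$ and take the zero-form part. The last term is $(Q_0-K)\tilde c$, in which the two terms $\iota_\xi\tau$ cancel. Consequently
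$$\mathcal S|_{w^\dagger=0}=H+\int w\cdot J+I(w),$$
where $H$ and $J$ are independent of $w$, $H$ is at most quadratic in the antifields, and $J$ is linear in them.

*Elimination.* Let $\mathcal S_{\rm red}$ be the critical value of this expression with respect to $w$. It is local and at most quadratic in the antifields. Restrict the equation $(\mathcal S,\mathcal S)=0$ to $w^\dagger=0$ and the critical $w$. The contribution of the pair $(w,w^\dagger)$ vanishes, because $\delta\mathcal S/\delta w=0$ there. For the same reason, the other variational derivatives of $\mathcal S$ equal those of $\mathcal S_{\rm red}$. Hence $(\mathcal S_{\rm red},\mathcal S_{\rm red})=0$.

The functional $\mathcal S_{\rm red}+I(w)$ does not contain $w^\dagger$, and $I$ depends only on $w$. It therefore solves the master equation on $\mathcal F$. It is at most quadratic in the antifields, and its antifield-free part is $S_0$. Its linear part is $i_{Q_0'}\vartheta$, where $Q_0'w=0$ and $Q_0'z=(Q_0z)|_{w=0}$ for $z=e,\psi,\tilde c,\xi,\chi$.

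Finally, $w=0$ is one of the equations of motion. The antifield-free part of the master equation says that $Q_0S_0=0$, so $Q_0$ preserves these equations. Thus $w=0$ and $Q_0w=0$ on solutions, and there $Q_0'=Q_0$. ∎
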